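\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Walks in circular cones and zeros of hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of long lattice walks confined to a cone is governed by a critical exponent, and the associated generating function cannot be D-finite when this exponent is irrational. In three dimensions, irrationality had only been established for cones built from a planar wedge. We settle the question for circular cones of algebraic aperture, in every odd dimension: the exponent is an integer or is irrational. Among the circular cones of $\R^3$ that have a rational equation, exactly three have a rational exponent. In particular, the series that counts simple walks in the cone $z>\sqrt{x^2+y^2}$ is not D-finite.

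These results follow from a counterpart, for Gauss' hypergeometric series, of Siegel's theorem on the zeros of Bessel functions. If such a series has rational parameters, satisfies an irreducible equation and is not algebraic, then all the zeros of its principal branch are transcendental.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A recurring question about lattice walks confined to a cone is whether their generating function is \emph{D-finite}, that is, solves a linear differential equation with polynomial coefficients. Fix a cone $\cK\subset\R^d$, a starting point and a finite step set $\cS\subset \Z^d$, and let $c(n)$ be the number of $n$-step walks that remain in $\cK$. Assume that the steps have mean zero and a scalar covariance matrix. Denisov and Wachtel~\cite{DW} proved, under mild conditions, that
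\begin{equation}\label{eq:asympt}
  c(n)\sim \kappa\, |\cS|^n\, n^{-p/2},
\end{equation}
where $\kappa>0$ and $p$ is the degree of the positive homogeneous harmonic function that vanishes on the boundary of $\cK$. We call $p$ the \emph{critical exponent} of the cone. If it is irrational, then the series $\sum_n c(n)t^n$ is not D-finite.

For a planar wedge of half-angle $\theta$, one has $p=\pi/(2\theta)$. The wedges that arise in enumeration have an \emph{algebraic aperture}, by which we mean that $\cos\theta$ is an algebraic number. Deciding whether $p$ is rational then amounts to recognizing roots of unity. This is how Bostan, Raschel and Salvy~\cite{BRS} proved that $51$ models of quadrant walks are not D-finite.

The picture changes in dimension $3$. The exponent is now given by the first Dirichlet eigenvalue of a domain on the sphere, and has in general no closed form. Bogosel, Perrollaz, Raschel and Trotignon~\cite{BPRT} studied the spherical triangles associated with walks in an octant. They proved irrationality for some triangles having two right angles, for which the cone is the product of a planar wedge and a half-line. For other triangles, Dahne and Salvy~\cite{DS} computed many certified digits, which can exclude rational numbers of small denominator. Hillairet, Jenne and Raschel~\cite{HJR} showed by a perturbation argument that some triangles have a rational first exponent and an irrational second one. The problem of deciding whether $p$ is rational is raised in the survey of Raschel and Tarrago~\cite[Sec.~5.3]{RT}, and it is the obstacle met in a recent attempt on a question about solid Young tableaux~\cite[Sec.~8]{Padhi}. Of course $p$ varies continuously with the cone, and is thus irrational most of the time. But to our knowledge, irrationality has not been proved for any three-dimensional cone given by algebraic data, apart from those that reduce to a wedge.

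\medskip
\noindent{\bf Main results.}
We solve this problem for the \emph{circular cones}
\begin{equation}\label{eq:cone}
  \cK_\theta:=\{x\in\R^d : x_d>|x|\cos\theta\},\qquad 0<\theta<\pi ,
\end{equation}
in all odd dimensions $d\ge3$. These cones are convex when $\theta\le\pi/2$, and are complements of convex cones otherwise. Their exponents go back at least to Burkholder's study of Brownian exit times~\cite{Burkholder}, and occur in the random generation of walks in $\Z^3$~\cite[Sec.~4.5]{BS}. For $d=3$, the exponent $p$ is the smallest $\nu>0$ such that the Legendre function $P_\nu$ vanishes at $\cos \theta$.

We prove that if $\cos\theta$ is algebraic, then $p$ is either an integer or an irrational number, and that the same holds for all the higher exponents of the cone. When $d=3$ and $\cos^2\theta$ is rational, we find that $p$ is rational in three cases only:
\[
  \cos\theta=0 \quad (p=1),\qquad \cos\theta=\sqrt{1/3}\quad (p=2),\qquad \cos\theta=\sqrt{3/5}\quad(p=3).
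\]
Moreover, $p$ is irrational whenever $\theta\neq\pi/2$ is a rational multiple of $\pi$, although these are the angles that give rational exponents in the plane. Each irrational exponent yields a family of non-D-finite counting series.

The main step is a statement on Gauss' hypergeometric series. Siegel~\cite{Siegel} proved that the non-zero zeros of a Bessel function of rational order are transcendental. His method does not extend to Gauss' series, which do take unexpected algebraic values~\cite{BW}. The algebraic points where this happens were studied by Wolfart~\cite{Wolfart}, then by Cohen and W\"ustholz~\cite{CW} and Edixhoven and Yafaev~\cite{EY}; see also Shiga and Wolfart~\cite{SW} for differentials of the second kind. We borrow from~\cite{Wolfart,SW} the idea of writing the series as a period on a cyclic cover of the sphere, and of using W\"ustholz's analytic subgroup theorem~\cite{Wus} to split a factor of the Jacobian. Such splittings do occur at some points, so this is not yet a contradiction. What we add is that the particular splitting forced by a \emph{zero} is impossible, because two Euler integrals do not vanish.

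Our method does not apply to spherical triangles, for which the rationality problem remains open.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:tools} collects known facts on exponents, walks and hypergeometric series. The results are stated in Section~\ref{sec:results}. We prove the theorem on hypergeometric zeros in Section~\ref{sec:zeros}, and apply it to cones and walks in Section~\ref{sec:cones}. Section~\ref{sec:final} discusses other cones and some open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponents of cones: basic tools}\label{sec:tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We denote by $\Qb\subset\C$ the field of algebraic numbers, and by $\{x\}\in[0,1)$ the fractional part of a real number $x$.

\subsection{Hypergeometric series}

For $c\notin\{0,-1,-2,\ldots\}$, let
\[
  F(a,b;c;z)=\sum_{k\ge0}\frac{(a)_k(b)_k}{(c)_k\,k!}\,z^k ,\qquad (a)_k=a(a+1)\cdots(a+k-1).
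\]
We use the same notation for the analytic continuation of this series to $\C\setminus[1,\infty)$, called the \emph{principal branch}. It satisfies a second order linear differential equation with singular points $0$, $1$ and $\infty$, so that its zeros are simple. We say that the parameters are \emph{irreducible} if
\begin{equation}\label{eq:irr}
  a,\ b,\ c-a,\ c-b\ \notin\Z .
\end{equation}
We will use the following classical criterion, in the form given by Beukers and Heckman~\cite[Thm.~4.8]{BH}.

\begin{prop}\label{prop:BH}
Let $a,b,c$ be irreducible rational parameters, with least common denominator $N$. The series $F(a,b;c;z)$ is algebraic over $\C(z)$ if and only if, for every integer $j$ coprime to $N$, the number $\{jc\}$ lies strictly between $\{ja\}$ and $\{jb\}$.
\end{prop}

\subsection{The exponents of a circular cone}

Let $d\ge 3$. Write each Dirichlet eigenvalue of the Laplacian on the spherical cap $\cK_\theta\cap\mathbb S^{d-1}$ as $\nu(\nu+d-2)$, with $\nu>0$. The numbers $\nu$ are the \emph{exponents} of $\cK_\theta$. The smallest one is the critical exponent $p=p(\theta)$. It decreases continuously and strictly from $\infty$ to $0$ as $\theta$ runs over $(0,\pi)$, and $p(\pi/2)=1$.

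Let $\varphi$ be the angle between a point and the positive $x_d$-axis. By separation of variables, the cap has a basis of eigenfunctions of the form
\[
  (\sin\varphi)^l\, F_{l,\nu}\big(\sin^2(\varphi/2)\big)\,Y_l ,
\]
where $Y_l$ is a spherical harmonic of degree $l\ge0$ on $\mathbb S^{d-2}$, and
\begin{equation}\label{eq:Fl}
  F_{l,\nu}(z):=F\Big(l-\nu,\ l+\nu+d-2;\ l+\frac{d-1}2;\ z\Big).
\end{equation}
Hence $\nu>0$ is an exponent if and only if
\begin{equation}\label{eq:exponent}
  F_{l,\nu}\Big(\frac{1-\cos\theta}2\Big)=0\qquad\text{for some integer } l\ge0 .
\end{equation}
The critical exponent is obtained for $l=0$.

\subsection{Counting walks}

We call a finite set $\cS\subset\Z^d$ \emph{isotropic} if $\sum_{s\in\cS}s=0$ and if $\sum_{s\in \cS} ss^{T}$ is a non-zero multiple of the identity matrix. Two examples are the $2d$ \emph{simple} steps $\pm e_i$ and the \emph{king} steps $\{-1,0,1\}^d\setminus\{0\}$. Fix $x\in\cK_\theta\cap\Z^d$. Let $c(n)$ be the number of $n$-step walks that start from $x$, take their steps in $\cS$ and have all their vertices in $\cK_\theta$. Let $e(n)$ count those that end at $x$.

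\begin{prop}[Denisov--Wachtel {\cite[Thms.~1 and~6]{DW}}]\label{prop:DW}
Assume that $\cS$ is isotropic and contains $e_d$. Then~\eqref{eq:asympt} holds for some $\kappa>0$. If moreover $\cS=-\cS$, and the differences of steps generate $\Z^d$, then $e(n)\sim\kappa'\,|\cS|^n\,n^{-p-d/2}$ for some $\kappa'>0$.
\end{prop}

Let us explain why the results of~\cite{DW} apply. The boundary of the cap is real analytic. The cone is starlike in the sense of that paper, since $e_d+\cK_\theta$ is contained in $\cK_\theta$, at a positive distance from its boundary. Finally, the constants $\kappa$ and $\kappa'$ are positive because the walk $x, x+e_d, x+2e_d,\ldots$ stays in the cone and moves away from the boundary at linear speed.

The link with D-finiteness comes from the theorem of Andr\'e, Chudnovsky and Katz on $G$-functions.

\begin{prop}[Bostan--Raschel--Salvy {\cite[Thm.~3]{BRS}}]\label{prop:BRS}
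Let $(a_n)$ be a sequence of integers such that $a_n\sim\kappa\,\rho^n n^{\alpha}$, with $\kappa,\rho>0$. If $\alpha$ is irrational, then $\sum_n a_nt^n$ is not D-finite.
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the results}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Hypergeometric zeros}

\begin{theo}[\bf Transcendence of the zeros]\label{theo:zeros}
Let $a,b,c$ be irreducible rational parameters, and assume that the series $F(a,b;c;z)$ is not algebraic. Then all its zeros in $\C\setminus[1,\infty)$ are transcendental.
\end{theo}

The assumption on the series is clearly needed, since the zeros of a non-zero algebraic series with rational coefficients are algebraic. Siegel used his theorem to prove Bourget's hypothesis on common zeros of Bessel functions, and the same deduction can be made here.

\begin{coro}\label{coro:bourget}
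Let $F(z)=F(a,b;c;z)$ be as in Theorem~\ref{theo:zeros}, and let $G(z)$ be a hypergeometric series whose parameters differ from $a,b,c$ by integers. Either $G/F$ is a rational function, or $F$ and $G$ have no common zero in $\C\setminus[1,\infty)$.
\end{coro}

\subsection{Cones and walks}

\begin{theo}[\bf The exponents of circular cones]\label{theo:cones}
Let $d\ge3$ be odd, and let $\cos\theta$ be algebraic.
\begin{enumerate}
\item Each exponent of $\cK_\theta$ is an integer or is irrational. In particular, $p$ is irrational if $\theta>\pi/2$.
\item Assume that $\theta\ne\pi/2$. If $\theta/\pi$ is rational, or if $\tan^2\theta\in\Q\setminus\frac23\Z$, then all the exponents of $\cK_\theta$ are irrational.
\item Among the cones $\cK_\theta$ of $\R^d$ for which $\cos^2\theta$ is rational, only finitely many have a rational critical exponent. For $d=3$ there are exactly three of them, given by $\cos\theta=0$, $\sqrt{1/3}$ and $\sqrt{3/5}$.
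\end{enumerate}
\end{theo}

By the first statement, the critical exponent is rational exactly when the positive harmonic function of the cone is a polynomial. Equivalently, $\cos\theta$ is the largest zero of a Gegenbauer polynomial $C_n^{(d/2-1)}$. This can be decided for any given algebraic aperture, since these largest zeros increase to $1$ with $n$.

\begin{coro}[\bf Walks in a circular cone]\label{coro:walks}
Let $d\ge3$ be odd, and let $\cS\subset\Z^d$ be an isotropic step set containing $e_d$. Assume that $\cos\theta$ is algebraic and that $p(\theta)$ is not an integer. Then, for any starting point in $\cK_\theta$, the series $\sum_n c(n)t^n$ is not D-finite. If $\cS=-\cS$ and the differences of steps generate $\Z^d$, then $\sum_n e(n)t^n$ is not D-finite either.
\end{coro}

\begin{example}
Take $\theta=\pi/4$. Simple walks in $\Z^3$ that start from $(0,0,1)$ and stay in the cone $z>\sqrt{x^2+y^2}$ have generating function
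\[
  1+t+6t^2+23t^3+114t^4+\cdots .
\]
The exponent $p\approx2.55$ is irrational, and this series is not D-finite. Taking $\theta=3\pi/4$ gives the same conclusion for walks that avoid the cone $z\le-\sqrt{x^2+y^2}$.
\end{example}

The parity of the dimension matters, as the following elementary complement shows.

\begin{prop}[\bf Even dimensions]\label{prop:even}
Let $d\ge4$ be even. If $\cos\theta$ is algebraic, then $p(\theta)$ is rational or transcendental. Every positive rational number is the critical exponent of a circular cone of algebraic aperture.
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypergeometric series: transcendence of the zeros}\label{sec:zeros}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let us first describe the plan. The value of the series at an algebraic point is, up to a non-zero factor, a period of a differential on an algebraic curve. If this period vanishes, W\"ustholz's theorem places the relevant part of the integration cycle in a small abelian subvariety of the Jacobian. We then exhibit two holomorphic differentials whose periods along the same cycle do not vanish, and observe that the subvariety is too small to carry both.

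\subsection{Vanishing periods}

We use the analytic subgroup theorem in the following form; see~\cite{Wus} and~\cite[Ch.~6]{HW}.

\begin{theo}[W\"ustholz]\label{theo:AST}
Let $G$ be a connected commutative algebraic group over $\Qb$, and let $u\in\Lie(G)\otimes\C$ be such that $\exp_G(u)\in G(\Qb)$. There exists a connected algebraic subgroup $H$ of $G$ such that $u\in\Lie(H)\otimes\C$, and such that every $\Qb$-linear form on $\Lie(G)$ that vanishes at $u$ vanishes on $\Lie(H)$.
\end{theo}

Let $X$ be a smooth connected projective curve over $\Qb$, with Jacobian $J$. We identify $H_1(X,\Z)$ with $H_1(J,\Z)$, homology being that of the complex points. A meromorphic differential is \emph{of the second kind} if all its residues are zero. Its integral along a cycle then depends only on the homology class of the cycle. The next consequence of Theorem~\ref{theo:AST} is well known, and we recall its proof.

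\begin{lemma}\label{lem:wus}
Let $\omega$ be a differential of the second kind on $X$, defined over $\Qb$, and let
\[
  W:=\Big\{\delta\in H_1(X,\Q):\ \int_\delta\omega=0\Big\}.
\]
Then $W=H_1(B,\Q)$ for some abelian subvariety $B$ of $J$.
\end{lemma}

\begin{proof}
Let $G$ be the universal vector extension of $J$ (see, e.g.,~\cite{HW}). This is an extension of $J$ by a vector group, defined over $\Qb$. Its Lie algebra is dual to the de Rham cohomology $H^1_{\rm dR}(X/\Qb)$, and the kernel of $\exp_G$ is $H_1(X,\Z)$, embedded in $\Lie(G)\otimes\C$ by integration.

Let $\delta\in W\cap H_1(X,\Z)$. We apply Theorem~\ref{theo:AST} to $u=\delta$, for which $\exp_G(u)=0$. The class of $\omega$ is a $\Qb$-linear form vanishing at $u$, so it vanishes on the Lie algebra of the resulting subgroup $H$. Let $B_\delta$ be the image of $H$ in $J$. The kernel of $H\to B_\delta$ is an algebraic subgroup of a vector group, hence a vector group. This map therefore induces an isomorphism of fundamental groups, which means that
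\[
  H_1(X,\Z)\cap(\Lie(H)\otimes\C)=H_1(B_\delta,\Z).
\]
It follows that $\delta\in H_1(B_\delta,\Z)\subset W$. We take for $B$ the sum of the subvarieties $B_\delta$, where $\delta$ runs over a basis of $W$ made of integral classes.
\end{proof}

\subsection{A cyclic cover of the sphere}

From now on, $a,b,c$ are as in Theorem~\ref{theo:zeros}, and $N$ is their least common denominator. We set $\zeta=e^{2i\pi/N}$. We fix an algebraic number $z\in\C\setminus[1,\infty)$, and want to prove that $F(a,b;c;z)\neq0$. We may assume that $z\neq0$.

Let $X$ be the compact Riemann surface of the algebraic function
\[
  y=t^{b}(1-t)^{c-b}(1-zt)^{-a}.
\]
It is a cyclic cover of degree $N$ of the $t$-sphere, defined over $\Qb$. Its group of deck transformations is generated by the map $\sigma$ such that $\sigma^*y=\zeta y$. The exponents of $y$ at the four distinct points $0$, $1$, $1/z$ and $\infty$ are
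\begin{equation}\label{eq:four}
  b,\qquad c-b,\qquad -a,\qquad a-c,
\end{equation}
and by~\eqref{eq:irr} none of them is an integer. We consider the differential
\[
  \omega=\frac{y\,dt}{t(1-t)} .
\]

\begin{lemma}\label{lem:omega}
The differential $\omega$ is of the second kind, and has at least one non-zero period.
\end{lemma}

\begin{proof}
A pole of $\omega$ lies above one of the four branch points. It is thus fixed by some $\sigma^k$ with $\zeta^k\ne1$. Since $(\sigma^k)^*\omega=\zeta^k\omega$, and since residues are invariant under pull-back, the residue at this pole is zero.

Suppose that all periods vanish. Then $\omega=dh$ for a meromorphic function $h$ on $X$. By projecting $h$ on an eigenspace of $\sigma^*$, we may assume that $\sigma^*h=\zeta h$, so that $h/y$ is a rational function of $t$. The exponents of $h$ at the four branch points are not integers. In particular they are non-zero, and can be read off from those of $dh$. Moreover, $h$ has no pole away from these points. The exponents at $0$, $1$ and $1/z$ show that
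\[
  h=t^b(1-t)^{c-b}(1-zt)^{1-a}\,Q(t)
\]
for a non-zero polynomial $Q$. At infinity, $h$ is then of order $t^{\,c-a+1+\deg Q}$. But $\omega$ is of order $t^{\,c-a-2}\,dt$, so $h$ must be of order $t^{\,c-a-1}$. This is a contradiction.
\end{proof}

We now isolate the part of the homology that is seen by $\omega$. Let $E\in\Q[T]$ be a polynomial that equals $1$ at the primitive $N$th roots of unity, and $0$ at the other $N$th roots of unity. Then $\varepsilon:=E(\sigma)$ is a projector of $H_1(X,\Q)$. Its image
\[
  V:=\varepsilon H_1(X,\Q)
\]
is a vector space over $\Q(\zeta)$, where $\zeta$ acts as $\sigma$. If $\eta\in H^1(X,\C)$ satisfies $\sigma^*\eta=\zeta^j\eta$, with $j$ coprime to $N$, then
\begin{equation}\label{eq:proj}
  \int_{\varepsilon\delta}\eta=E(\zeta^j)\int_\delta\eta=\int_\delta\eta\qquad\text{for all }\delta\in H_1(X,\Q).
\end{equation}

\begin{lemma}\label{lem:dim}
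The space $V$ has dimension $2$ over $\Q(\zeta)$.
\end{lemma}

\begin{proof}
This dimension is that of the $\zeta$-eigenspace of $\sigma^*$ in $H^1(X,\C)$. Let $X^\circ$ be obtained by removing from $X$ the points above the four branch points. Each removed point has a non-trivial stabilizer, so the eigenvalue $\zeta$ does not occur in the permutation representation on these points. Hence $H^1(X,\C)$ and $H^1(X^\circ,\C)$ have the same $\zeta$-eigenspace. It is the first cohomology group of a non-trivial local system of rank one on the sphere with four punctures. For this local system $H^0=H^2=0$, and the Euler characteristic is $-2$.
\end{proof}

The point $1/z$ does not lie on the segment $[0,1]$. Consider Pochhammer's double loop around $0$ and $1$, drawn close to this segment. It is a commutator, so it lifts to a closed cycle $\gamma$ on $X$. We choose the lift that starts on the sheet where all powers take their principal values. Let $u,v,w$ be congruent modulo $\Z$ to $jb$, $j(c-b)$, $ja$ respectively, for some $j$ coprime to $N$, and assume that $u+v\notin\{0,-1,\ldots\}$. With a suitable orientation, the classical formula of Euler and Pochhammer reads
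\begin{equation}\label{eq:poch}
  \int_\gamma t^{u-1}(1-t)^{v-1}(1-zt)^{-w}dt
  =(1-e^{2i\pi u})(1-e^{2i\pi v})\,\frac{\Gamma(u)\Gamma(v)}{\Gamma(u+v)}\,F(w,u;u+v;z).
\end{equation}
When $u,v>0$, the loop can be shrunk onto the segment, and this is equal to
\begin{equation}\label{eq:euler}
  (1-e^{2i\pi u})(1-e^{2i\pi v})\int_0^1t^{u-1}(1-t)^{v-1}(1-zt)^{-w}dt .
\end{equation}
The case $(u,v,w)=(b,c-b,a)$ of~\eqref{eq:poch} shows that
\begin{equation}\label{eq:equiv}
  F(a,b;c;z)=0\quad\Longleftrightarrow\quad\int_\gamma\omega=0 .
\end{equation}

\subsection{Two holomorphic differentials}

This is where we use the assumption that the series is not algebraic.

\begin{lemma}\label{lem:two}
There exist an integer $j$ coprime to $N$, and two holomorphic differentials $\eta_j$ and $\eta_{-j}$ on $X$, such that
\[
  \sigma^*\eta_{\pm j}=\zeta^{\pm j}\eta_{\pm j}\qquad\text{and}\qquad\int_\gamma\eta_{\pm j}\ne0 .
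\]
\end{lemma}

\begin{proof}
For any $j$ coprime to $N$, the numbers
\[
  u_j=\{jb\},\qquad v_j=\{j(c-b)\},\qquad w_j=\{ja\}
\]
lie in $(0,1)$. We define
\[
  \eta_j=t^{u_j-1}(1-t)^{v_j-1}(1-zt)^{-w_j}\,dt .
\]
This is the product of $y^j\,dt$ by a rational function of $t$, so that $\sigma^*\eta_j=\zeta^j\eta_j$.

Let us prove that $\int_\gamma\eta_j\neq0$, using~\eqref{eq:euler}. If $z$ is real, then $z<1$ and the integrand is positive. If $\operatorname{Im}z>0$, then for $0<t\le1$ the argument of $1-zt$ lies in $(-\pi,0)$. As $0<w_j<1$, the argument of $(1-zt)^{-w_j}$ lies in $(0,\pi)$, and the integral has a positive imaginary part. The case $\operatorname{Im}z<0$ is symmetric.

It remains to choose $j$. The exponents of $\eta_j$ at $0$, $1$ and $1/z$ exceed $-1$, so $\eta_j$ is holomorphic above these points. It is holomorphic above $\infty$ if $s_j:=u_j+v_j-w_j$ is less than $1$. Since $s_{-j}=1-s_j$, it suffices to find $j$ such that $0<s_j<1$. By~\eqref{eq:irr}, the number $\{jc\}$ always differs from $\{ja\}$ and from $\{jb\}$. By Proposition~\ref{prop:BH}, we can choose $j$ so that it is larger than both, or smaller than both. In the first case, $u_j+v_j=\{jc\}$ and $s_j=\{jc\}-\{ja\}$. In the second case, $u_j+v_j=1+\{jc\}$ and $s_j=1+\{jc\}-\{ja\}$. In both cases $0<s_j<1$.
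\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{theo:zeros}]
Suppose that $F(a,b;c;z)=0$, and let $W$ be the space of rational homology classes along which $\omega$ integrates to zero. It contains $\gamma$ by~\eqref{eq:equiv}, and it is stable under $\sigma$. Hence
\[
  U:=\varepsilon W
\]
is a $\Q(\zeta)$-subspace of $V$, which contains $\varepsilon\gamma$ and is contained in $W$. If we had $U=V$, then~\eqref{eq:proj} would show that all periods of $\omega$ vanish, contradicting Lemma~\ref{lem:omega}. Thus, by Lemma~\ref{lem:dim},
\begin{equation}\label{eq:small}
  \dim_{\Q(\zeta)}U\le1 .
\end{equation}

By Lemma~\ref{lem:wus}, we have $W=H_1(B,\Q)$ for an abelian subvariety $B$ of the Jacobian $J$. A positive integer multiple of $\varepsilon$ lies in $\Z[\sigma]$, and is thus an endomorphism of $J$. Let $A$ be the image of $B$ under this endomorphism. Then $A$ is an abelian subvariety of $J$, and $U=H_1(A,\Q)$.

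Take $j$ as in Lemma~\ref{lem:two}, and consider the two linear forms
\[
  \lambda:\delta\mapsto\int_\delta\eta_j\qquad\text{and}\qquad\mu:\delta\mapsto\int_\delta\overline{\eta_{-j}}
\]
on $U$. By~\eqref{eq:proj} and Lemma~\ref{lem:two}, neither of them vanishes at $\varepsilon\gamma$. They satisfy $\lambda\circ\sigma=\zeta^j\lambda$ and $\mu\circ\sigma=\zeta^j\mu$. By~\eqref{eq:small}, the space $U$ is spanned over $\Q$ by the classes $\sigma^k\varepsilon\gamma$. Therefore $\lambda$ and $\mu$ are proportional.

Now $\lambda$ and $\mu$ are elements of $H^1(A,\C)$. Every holomorphic differential on $X$ comes from a holomorphic $1$-form on $J$, which can be restricted to $A$. Hence $\lambda\in H^{1,0}(A)$, while $\mu\in H^{0,1}(A)$. These two subspaces intersect trivially, so they cannot contain proportional non-zero vectors. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:bourget}]
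Gauss' contiguity relations give $G=rF+sF'$, with $r,s\in\Q(z)$. Assume that $s\ne0$, and let $z_0$ be a zero of $F$. Since $z_0$ is transcendental, it is not a pole of $r$ or $s$, nor a zero of $s$. Since it is a simple zero, $G(z_0)=s(z_0)F'(z_0)\neq0$.
\end{proof}

\begin{remark}
For the Legendre function $P_{1/2}$ we have $N=2$, and the curve $X$ is elliptic. The equation $P_{1/2}(\cos\theta)=0$ is the relation $2E(k)=K(k)$ between the complete elliptic integrals of modulus $k=\sin(\theta/2)$. In this case the conclusion of Theorem~\ref{theo:zeros} follows from a theorem of Schneider~\cite{Schneider}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Circular cones: irrationality}\label{sec:cones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the first three subsections, $d$ is odd and $\cos\theta$ is algebraic.

\subsection{Rational exponents are integers}

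Let $\nu$ be a rational number that is not an integer, and let $l\ge0$. The first two parameters of the series~\eqref{eq:Fl} are rational and are not integers. The third one is a positive integer, because $d$ is odd. The parameters are thus irreducible, and Proposition~\ref{prop:BH} shows that $F_{l,\nu}$ is not algebraic, since $\{c\}=0$. By Theorem~\ref{theo:zeros}, this series does not vanish at the algebraic number $(1-\cos\theta)/2\in(0,1)$. By~\eqref{eq:exponent}, the number $\nu$ is not an exponent.

This proves the first statement of Theorem~\ref{theo:cones}, given that $0<p<1$ when $\theta>\pi/2$.

\subsection{Integer exponents}

Integer exponents come from harmonic polynomials. We exclude them by looking at valuations, a classical tool for the zeros of Legendre polynomials; see for instance~\cite{MW}, where it is applied to harmonic functions vanishing on a cone.

\begin{lemma}\label{lem:val}
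Assume that $\theta\neq\pi/2$ and that $\cK_\theta$ has an integer exponent. Set $w=4\cot^2\theta$. Let $\ell$ be a prime, and $v$ a valuation of $\Qb$ such that $v(\ell)=1$. Then $v(w)<2$. If $\ell\ge5$, then $v(w)<1$.
\end{lemma}

\begin{proof}
Let $\nu$ be an integer exponent, and take $l$ as in~\eqref{eq:exponent}. Then $n:=\nu-l$ is positive, since otherwise $F_{l,\nu}$ would have non-negative coefficients and no zero in $(0,1)$. Write $d+2l=2m+3$, with $m\ge0$. The series $F_{l,\nu}$ coincides with the series $F_{0,n}$ for the dimension $2m+3$. It thus describes the homogeneous harmonic polynomial of degree $n$ on $\R^{2m+3}$ that is invariant under rotations about the last axis. Denote by $\xi$ the last coordinate, and by $\rho$ the distance to this axis. As $\Delta\rho^{2k}=4k(k+m)\rho^{2k-2}$, this polynomial is proportional to
\[
  \sum_{0\le k\le n/2}\frac{\xi^{\,n-2k}\,(-\rho^2/4)^k}{(n-2k)!\,k!\,(k+m)!}.
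\]
It vanishes at $(\xi,\rho)=(\cos\theta,\sin\theta)$, and both coordinates are non-zero. Let us write $n=2M+r$ with $r\in\{0,1\}$, set $k=M-i$, and divide by the term $i=0$. We obtain
\begin{equation}\label{eq:poly}
  1+\sum_{i=1}^{M}\binom Mi\binom{M+m}i\frac{i!^2}{(2i+r)!}\,(-w)^i=0 .
\end{equation}
The number $i!^2/(2i+1)!=\int_0^1t^i(1-t)^i\,dt$ is an integer combination of $1,1/2,\ldots,1/(2i+1)$, and $i!^2/(2i)!$ is an integer multiple of it. Hence the $i$th summand in~\eqref{eq:poly} has valuation at least
\[
  i\,v(w)-\log_\ell(2i+1).
\]
Since $4^i>2i+1$ for $i\ge1$, this bound is positive for all $i\geq 1$ as soon as $\ell^{\,v(w)}\ge4$. The left-hand side of~\eqref{eq:poly} would then have valuation zero, which is absurd. Therefore $\ell^{\,v(w)}<4$, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:cones}]
For the second statement, it now suffices to exclude integer exponents. Assume first that $\theta/\pi$ is rational. Then $q:=e^{2i\theta}$ is a root of unity other than $\pm1$, and
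\[
  w=-4\Big(\frac{q+1}{q-1}\Big)^2 .
\]
Let $v$ be a valuation such that $v(2)=1$. The algebraic integer $q-1$ is a unit or divides a prime, so $v(q-1)\le1$. Since $q+1=(q-1)+2$, we have $v(q+1)\ge v(q-1)$. Hence $v(w)\ge2$, and Lemma~\ref{lem:val} shows that there is no integer exponent.

Assume now that $\tan^2\theta\in\Q\setminus\frac23\Z$. Then the rational number $6/w=\frac32\tan^2\theta$ is not an integer. For some prime $\ell$, we thus have $v(w)\ge v(6)+1$. Again, Lemma~\ref{lem:val} excludes integer exponents.

For the third statement, assume that $\cos^2\theta$ and $p$ are rational, and that $\theta\ne\pi/2$. Then $p$ is an integer and $\theta<\pi/2$, by the first statement. By the second one, $\tan^2\theta\ge2/3$. Since $p(\theta)$ is strictly decreasing, this leaves finitely many values for $p$, and each of them determines $\theta$. When $d=3$, the exponents $1$, $2$ and $3$ are obtained when $\cos\theta$ is the largest zero of
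\[
  P_1(x)=x,\qquad P_2(x)=\frac{3x^2-1}2,\qquad P_3(x)=\frac{5x^3-3x}2,
\]
respectively. The last case is $\tan^2\theta=2/3$, so no larger exponent can occur.
\end{proof}

\subsection{Back to walks}

\begin{proof}[Proof of Corollary~\ref{coro:walks}]
By Theorem~\ref{theo:cones}, the exponent $p$ is irrational. So are the exponents $-p/2$ and $-p-d/2$ in the estimates of Proposition~\ref{prop:DW}. We conclude with Proposition~\ref{prop:BRS}.
\end{proof}

\subsection{Even dimensions}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
Write $d=2k+2$ and $n=p+k$. As a function of the angle $\varphi$, the first eigenfunction of the cap is the solution, regular at $0$, of
\begin{equation}\label{eq:ode}
  f''+2k\cot\varphi\,f'+(n^2-k^2)f=0 .
\end{equation}
The operator $D=\frac1{\sin\varphi}\frac d{d\varphi}$ maps solutions of this equation to solutions of the equation with $k$ replaced by $k+1$. The kernel of $D^k$ consists of the polynomials in $\cos\varphi$ of degree less than $k$. As $n>k$, the functions
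\[
  D^ke^{in\varphi}=R(\varphi)\,e^{in\varphi}\qquad\text{and}\qquad D^ke^{-in\varphi}=\overline{R(\varphi)}\,e^{-in\varphi}
\]
form a basis of solutions of~\eqref{eq:ode} on $(0,\pi)$. Here $R$ is a polynomial in $in$, $\cos\varphi$ and $1/\sin\varphi$ with integer coefficients. It has no zero in $(0,\pi)$, because two independent solutions have no common zero. The regular solution is $D^k\cos(n\varphi)$, and it vanishes at $\theta$. That is,
\begin{equation}\label{eq:even}
  e^{2in\theta}=-\overline{R(\theta)}/R(\theta).
\end{equation}
If $\cos\theta$ and $n$ are algebraic, then so are $e^{2i\theta}$ and $e^{2in\theta}$. The Gelfond--Schneider theorem then implies that $n$ is rational.

Conversely, any positive rational number is equal to $p(\theta)$ for some $\theta$. Let $N$ be its denominator. Then~\eqref{eq:even} is a non-trivial polynomial equation in $e^{i\theta/N}$ with algebraic coefficients, so that $\cos\theta$ is algebraic.
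\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{theo:zeros} applies to other quadratic cones. For $1\le k\le d-2$ and $0<s<1$, the critical exponent $p$ of the cone $x_1^2+\cdots+x_k^2<s|x|^2$ satisfies
\[
  F\Big(-\frac p2,\ \frac{p+d-2}2;\ \frac k2;\ s\Big)=0 .
\]
If $p\in\Q\setminus\Z$, these parameters $a,b,c$ are irreducible. When $k$ is even, we have $\{c\}=0$. When $k$ and $d$ are odd, we have $\{c\}=\{a+b\}=1/2$, so that $\{a\}$ and $\{b\}$ lie on the same side of $\{c\}$. In both cases the series is not algebraic. Hence, if $s$ is algebraic and $k(d-k)$ is even, $p$ is again an integer or an irrational number. For $d=3$ and $k=1$, this covers the region between the two halves of a double circular cone.

Several questions remain. We do not know whether the irrational exponents of Theorem~\ref{theo:cones} are transcendental. For an irrational algebraic value of $\nu$, Euler's integral is no longer a period of an algebraic curve, and our argument does not apply. We do not know either whether walks in the two exceptional cones of $\R^3$, of exponents $2$ and $3$, can have a D-finite generating function.

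The main open case is still that of spherical triangles, and thus of walks in an octant. Our proof uses the fact that, for a rational exponent, the Dirichlet condition says that one abelian integral vanishes. We know of no such description for a general triangle, nor for a cone with an elliptic cross-section.

\end{document}
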